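\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\m}{{\mathfrak m}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Homotopy types of the spaces of trinitary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space $\overline{TD}_k(S^1)$ of {\em trinitary algebras} consists of the subalgebras of $C^\infty(S^1,\R)$ obtained by gluing $k$ disjoint triples of points, and of their limits. V.~A.~Vassiliev computed its mod 2 cohomology groups for $k=2$.

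We find the homotopy type of $\overline{TD}_2(S^1)$, and correct one relation in its cohomology ring. We then prove that the map $\overline{TD}_k(S^1)\to BO$ classifying the canonical normal bundle becomes arbitrarily highly connected as $k$ grows, with an explicit bound. This gives the homotopy and cohomology groups of $\overline{TD}_k(S^1)$ in any fixed dimension for all large $k$. In particular, the stable mod 2 cohomology ring is freely generated by the Stiefel--Whitney classes. The same holds for the spaces of equilevel algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Trinitary algebras, normal bundles, and stable cohomology}

A {\em triangular diagram} is a set of $k$ disjoint triples of points of the circle. The smooth functions that are constant on each triple form a subalgebra of codimension $2k$ in $C^\infty(S^1,\R)$. These subalgebras and their limits are called {\em trinitary}. Vassiliev introduced them in \cite{TA} in connection with plane curves without triple points. They form a compact semialgebraic set $\overline{TD}_k(S^1)$. Starting from pairs instead of triples, one obtains the space $\overline{CD}_k(S^1)$ of {\em equilevel algebras} \cite{EA}, which is related in the same way to knots.

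\begin{definition}[\cite{TA}, \cite{EA}] \rm
The quotients $C^\infty(S^1,\R)/A$, where $A$ runs over one of these spaces, form its {\em canonical normal bundle} $\N_k$.
\end{definition}

The space $\overline{TD}_1(S^1)$ is homotopy equivalent to a circle. The main theorem of \cite{TA}, proved by means of a decomposition into 244 cells, says that the mod 2 Poincar\'e polynomial of $\overline{TD}_2(S^1)$ is $1+t+2t^2+2t^3$. For general $k$, it is shown there that $w_{2k-2}(\N_k)\ne0$. The paper \cite{EA} gives the mod 2 and rational cohomology of $\overline{CD}_k(S^1)$ for $k\le3$, and lower bounds for greater $k$. We do not know of earlier computations of these groups beyond these values of $k$.

We first determine the space $\overline{TD}_2(S^1)$ up to homotopy.

\begin{theorem}\label{th1}
There is a homotopy equivalence
$$\overline{TD}_2(S^1)\simeq S^3\vee\big((\RP^2\times S^1)/(\mathrm{pt}\times S^1)\big).$$
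In particular, $\pi_1(\overline{TD}_2(S^1))\simeq\Z_2$. The integral homology groups of this space are $\Z,\Z_2,\Z_2,\Z$ in dimensions $0,1,2,3$, and vanish in greater dimensions.
\end{theorem}

The proof does not use the cell decomposition of \cite{TA}. Let $\xi$ and $u$ generate $H^1(\RP^2,\Z_2)$ and $H^1(S^1,\Z_2)$. The mod 2 cohomology of the second summand is the subring of $H^*(\RP^2\times S^1,\Z_2)$ with basis $1,\xi,\xi^2,\xi u,\xi^2u$.

\begin{theorem}\label{th2}
We have $w_1(\N_2)=\xi$, $w_2(\N_2)=\xi^2+\xi u$, and $w_3(\N_2)=0$. In particular, $w_1(\N_2)\smile w_2(\N_2)\ne0$.
\end{theorem}

\noindent{\bf Remark.} Theorem 2 of \cite{TA} states that this product is zero; its other assertions agree with Theorem \ref{th2}. The proof in \cite[\S 6]{TA} splits $\N_2$ over a certain cycle into four line bundles. Two of them are given by the conditions $f(a)=f(0)$ and $f(b)=f(0)$. These conditions become dependent on the part $\{a=b\}$ of the cycle, so the splitting does not extend there.
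\medskip

Our main result concerns large $k$. A map is {\em $n$-connected} if it induces bijections on $\pi_i$ for $i<n$ and a surjection on $\pi_n$.

\begin{theorem}\label{th3}
If $d\ge3$ and $k\ge(4d)^{12\log_2(4d)}$, then the map $\overline{TD}_k(S^1)\to BO$ classifying the bundle $\N_k$ is $(d-1)$-connected. The same is true for $\overline{CD}_k(S^1)$.
\end{theorem}

\begin{corollary}
For such $d$ and $k$, the following holds for both spaces in all dimensions $i\le d-2$.
\begin{itemize}
\item[a)] The mod 2 cohomology ring coincides with the polynomial ring in the classes $w_1(\N_k),w_2(\N_k),\dots$. Thus, the $i$-th mod 2 Betti number is the number of partitions of $i$.
\item[b)] The rational cohomology ring coincides with the polynomial ring in the Pontryagin classes of $\N_k$.
\item[c)] For $i>0$, the group $\pi_i$ is $\Z_2,\Z_2,0,\Z,0,0,0,\Z$ when $i\equiv1,\dots,8\pmod 8$, respectively.
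\end{itemize}
\end{corollary}

\pf These are the cohomology rings and homotopy groups of $BO$. \epf

The bound in Theorem \ref{th3} is very large, and we do not claim that it is close to optimal. The independence of the characteristic classes holds in a linear range.

\begin{theorem}\label{th5}
For any $k$, the map $H^i(BO,\Z_2)\to H^i(\overline{TD}_k(S^1),\Z_2)$ is injective for $i\le k/2$.
\end{theorem}

\subsection{Method and related work}

The spaces of {\em all} subalgebras of a given codimension with a given support are the {\em territories} of Ishii \cite{Is}; they parameterize curve singularities. Many curve singularities are not even smoothable \cite{Mu}, and we have no criterion for a subalgebra to be trinitary. We show instead that the homotopy groups of small dimension depend only on the orbits of small dimension of the reparameterization group, and that these orbits are trinitary if $k$ is large.

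Several of our tools appear in Bozlee's study \cite{Bo} of territories: the Grassmannians contained in them, their stratification by the genera of branches, and the degenerations of singularities to transversal unions and to fixed points of the reparameterization group. Theorem \ref{th3} is analogous to the theorem of \cite{HJ} that the Hilbert scheme of points of ${\mathbb A}^\infty$ is ${\mathbb A}^1$-equivalent to a Grassmannian, although the proofs are different. Lemma \ref{net} uses the row-and-column test familiar from the theory of product codes.

Theorems \ref{th1} and \ref{th2} are proved in \S~\ref{two}, Theorem \ref{th3} in \S\S~\ref{real}--\ref{glob}, and Theorem \ref{th5} in \S~\ref{series}.

\section{Definitions and basic properties}

\subsection{Divisors and limits}\label{lim}

Put $S^1=\R/2\pi\Z$, $C=C^\infty(S^1,\R)$, and $T_k=\overline{TD}_k(S^1)$. A {\em divisor} of degree $n$ is a point $D\in\Sym^n(S^1)$. It defines the ideal $I_D\subset C$ of functions vanishing on $D$ with multiplicities. A triple $\tau$, viewed as a divisor, defines the algebra $\R+I_\tau$.

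We use the topology of \cite[\S 2]{TA}. The trigonometric polynomials of degree $\le l$ map onto $C/I_D$ if $\deg D\le2l+1$. Consider the subspaces of $C$ of a fixed codimension that contain some $I_D$ of a fixed degree. Intersection with the trigonometric polynomials of a large degree identifies them with the points of a compact semialgebraic subset of a Grassmannian. All limits are taken in such sets. Since Hermite interpolation is continuous in $D$, the limit of a convergent sequence $A_j$ consists exactly of the $C^\infty$-limits of sequences $f_j\in A_j$.

The set $T_k$ is the closure of the set of algebras of triangular diagrams. It is invariant under the diffeomorphisms of $S^1$. Transversal intersection of subspaces is a continuous operation, and two diagrams can be made disjoint by a small perturbation. Hence, {\em a transversal intersection of trinitary algebras is trinitary}. In particular, any $k$ triples imposing $2k$ independent conditions define a point of $T_k$, even if they have common points.

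\subsection{Supports and blocks}

Let $\tilde T_k\subset(\Sym^3(S^1))^k\times T_k$ be the closure of the set of points $(\tau_1,\dots,\tau_k;A)$ where the $\tau_j$ form a triangular diagram and $A$ is its algebra. This compact set maps onto $T_k$. By continuity, all its points satisfy
\begin{equation}\label{sand}
I_{\tau_1+\dots+\tau_k}\subset A\subset\bigcap_j(\R+I_{\tau_j}).
\end{equation}
The union of the $\tau_j$ is the {\em support} of $A$. By (\ref{sand}), it is the set of points of the least divisor $D$ with $I_D\subset A$, so it depends only on $A$. The connected components of the hypergraph with edges $\tau_j$ are the {\em blocks} of $A$. They also depend only on $A$: all functions of $A$ are constant on each block, and $A$ contains the functions equal to $1$ near one block and to $0$ near the others.

Let $T_k^m\subset T_k$ be the set of algebras with exactly $m$ blocks. Let $\exp_nX$ be the space of non-empty subsets of $X$ of cardinality at most $n$.

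\begin{lemma}\label{blocks}
1. The support map $T_k\to\exp_{3k}S^1$ is continuous, and the sets $T^1_k\cup\dots\cup T_k^m$ are closed.

2. Consider the space of sequences of algebras $A_j\in T^1_{k_j}$, $j=1,\dots,m$, with disjoint supports and $\sum k_j=k$. Intersection defines an $m!$-fold covering of $T_k^m$ by this space.
\end{lemma}

\pf Statement 1 is clear on $\tilde T_k$, and $\tilde T_k\to T_k$ is a closed surjection.

Approximate $A\in T_k^m$ by diagrams, and group their triples by the blocks to which they tend. Along a subsequence, the algebras of these groups converge to one-block algebras with intersection $A$. The factor of a block is unique: it consists of the functions that agree near this block with an element of $A$. Thus, the intersection map is onto, and its fibers are the free orbits of the symmetric group. It is continuous by transversality. It is proper, because a collision of the supports of two factors leaves fewer than $m$ blocks in the limit. \epf

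\subsection{Topological tools}

We use triangulation, definable choice, and Hardt's triviality theorem for semialgebraic sets \cite{vD}, and the following three facts.

\begin{itemize}
\item[--] (Morton \cite{Mo}.) The sum map $\sigma:\Sym^n(S^1)\to S^1$ is a fiber bundle with the simplex $\{x_1\le\dots\le x_n\le x_1+2\pi,\ \sum x_j=0\}$ as the fiber.
\item[--] (Tuffley \cite{Tu}.) The space $\exp_nS^1$ is homotopy equivalent to a sphere of dimension $n$ or $n-1$.
\item[--] (Smale \cite{Sm}.) A proper surjection of locally compact, locally contractible, separable metric spaces with locally contractible $(n-1)$-connected fibers is $n$-connected.
\end{itemize}

\section{Homotopy type of the variety $\overline{TD}_2(S^1)$}\label{two}

\subsection{A resolution}

Let $\hat T$ be the compact set of pairs $(D,A)\in\Sym^6(S^1)\times T_2$ such that $I_D\subset A$ and the supports of $D$ and $A$ coincide. For such a pair, $A/I_D$ is spanned by $1$ and one more element $e$. Write $D=2E+R$, where $R$ has no multiple points, and put $\lfloor D/2\rfloor=E$.

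\begin{lemma}\label{class}
The points of $\hat T$ are exactly the pairs $(D,\R+\R e+I_D)$ of the following two kinds:

a$)$ $D=\tau+\tau'$, where $\tau,\tau'$ are disjoint divisors of degree $3$, and $e$ equals $1$ near $\tau$ and $0$ near $\tau'$;

b$)$ $e$ is a non-zero element of $I_{E+R}/I_D$.
\end{lemma}

\pf Algebras with two blocks give case a). If $A$ has one block, choose $e$ vanishing on the support. Then $e$ is nilpotent and $e^2\in\R e$. Hence $e^2=0$, which is case b).

Conversely, since $T_2$ is closed, it suffices to realize the generic algebras of kind b) for each $\mu=\deg E\in\{1,2,3\}$. So let $E=a_1+\dots+a_\mu$, let $E+R$ have no multiple points, and let all $\lambda_j=e'(a_j)$ be non-zero. Split $R$ into halves $R',R''$ and take the triples $\sum a_j+R'$ and $\sum(a_j+s/\lambda_j)+R''$. As $s\to0$, any limit function $f$ is constant on $E+R$, and $f'(a_j)/\lambda_j$ does not depend on $j$. These four conditions define $\R+\R e+I_D$. \epf

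Let $\Pi$ be the span of $1,\cos\theta,\sin\theta$, and identify $\RP^2$ with the projectivization of $\Pi^*$. The evaluation functionals form a conic $\nu:S^1\to\RP^2$, which bounds a closed disc $\D$. For $1\le\deg E\le3$, let $\langle E\rangle\subset\RP^2$ be the projectivized annihilator of $\Pi\cap I_E$. It is a point of the conic, a secant or tangent line, or the entire plane.

For $D=x_1+\dots+x_6$, the trigonometric polynomial $p_D=\prod\sin\frac{\theta-x_j}2$ of degree $3$ is defined up to sign. For $f\in C/I_D$ and $\phi\in\Pi$, put
$$\ell_f(\phi)=\sum_{x}\operatorname{Res}_x\frac{f\phi}{p_D}\,d\theta,$$
where the sum is over the support of $D$. If $f$ is represented by a trigonometric polynomial, this sum is a contour integral in ${\mathbb C}/2\pi\Z$. Hence it is continuous in $(p_D,f)$. Also $\ell_1=0$, because $\phi/p_D$ decays at both ends of this cylinder.

In both cases of Lemma \ref{class}, the pole divisor of $e/p_D$ has degree $1$, $2$, or $3$. The jets of elements of $\Pi$ on such a divisor are arbitrary, so $\ell_e\ne0$. We obtain a continuous map
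$$\rho:\hat T\to\RP^2,\qquad\rho(D,A)=[\ell_e].$$
For a fixed $D$, it identifies the algebras of kind b) with the points of $\langle\lfloor D/2\rfloor\rangle$.

\begin{proposition}\label{hat}
The map $\hat T\to\RP^2\times S^1$, $(D,A)\mapsto(\rho(D,A),\sigma(D))$, is a homotopy equivalence.
\end{proposition}

\pf The rotations of the circle show that $\sigma:\hat T\to S^1$ is a fiber bundle. So it suffices to prove that $\rho$ is a homotopy equivalence on the fiber $\hat T_0$ over $0$. This fiber lies over the simplex $\Delta=\{x_1\le\dots\le x_6\le x_1+2\pi,\ \sum x_j=0\}$.

The pairs of kind a) form ten disjoint open subsets of $\hat T_0$, one for each splitting of the six indices into two triples. Each subset is a copy of $\Delta$ without the facets on which cyclically adjacent points of different triples collide. For the nine splittings other than $135|246$, some but not all facets are removed, so these subsets are homeomorphic to closed half-spaces. A half-space can be pushed off any compact subset by a compactly supported homotopy. Thus, if $X$ is the complement of these nine sets, then $\hat T_0$ can be deformed, relative to $X$, into a regular neighborhood of $X$. Hence $X$ is a deformation retract of $\hat T_0$.

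Put $W=X\cap\rho^{-1}(\D)$. For the splitting $135|246$ we have
$$\ell_e(\phi)=\sum_{j=1,3,5}\phi(x_j)/p_D'(x_j),$$
and the three denominators have equal signs. So this subset lies in $W$. The fibers of $W\to\Delta$ are therefore points over the interior of $\Delta$, and non-empty convex sets $\langle\lfloor D/2\rfloor\rangle\cap\D$ over its boundary. By Smale's theorem, $W$ is contractible.

For $\ell\notin\D$, the fiber of $\rho:X\to\RP^2$ is the set of $D\in\Delta$ with $\ell\in\langle\lfloor D/2\rfloor\rangle$. It contains two disjoint triangles, formed by the divisors $2E$ with $\deg E=3$ and $\sigma(E)=0$ or $\pi$. Its other points have the unique form
$$D=2E+(y-\sigma(E))+(-y-\sigma(E)),\qquad0<y<\pi,$$
where the brackets denote points of $S^1$, and $E$ runs over the closed arc of divisors of degree $2$ cut on the conic by the lines through $\ell$. For $y=0$ and $y=\pi$, the same formula maps this arc to the first and to the second triangle. So the fiber is a double mapping cylinder of contractible spaces, and is contractible.

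By Smale's theorem, $X/W\to\RP^2/\D$ is a homotopy equivalence. Since $W$ and $\D$ are contractible, the map $\rho:X\to\RP^2$ is one too. \epf

\subsection{Proof of Theorem \ref{th1}}

Let $B\simeq\Sym^5(S^1)$ be the set of algebras $\R+I_{D'}$ with $\deg D'=5$. The projection $\hat T\to T_2$ is bijective over $T_2\setminus B$. The preimage $\hat B$ of $B$ consists of the pairs $(D''+2x,\R+I_{D''+x})$, and is homeomorphic to $\Sym^4(S^1)\times S^1$. Since $\hat B$ is a subpolyhedron of $\hat T$, the space $T_2$ is homotopy equivalent to the double mapping cylinder of $B\leftarrow\hat B\to\hat T$.

On $\hat B$ we have $\rho=\nu(x)\in\D$, so $\rho|_{\hat B}$ is null-homotopic. The sum maps of $B$ and $\hat T$ give the map
$$\hat B\to S^1\times S^1,\qquad(D'',x)\mapsto(\sigma(D'')+x,\ \sigma(D'')+2x).$$
It is a homotopy equivalence, because its matrix is unimodular. By Proposition \ref{hat}, our diagram is therefore equivalent to
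$$S^1\longleftarrow S^1\times S^1\longrightarrow\mathrm{pt}\times S^1\subset\RP^2\times S^1,$$
where the arrows are the two projections. Its double mapping cylinder is the join $S^1*S^1=S^3$, glued to $\RP^2\times S^1$ along an unknotted circle. Contracting a disc in $S^3$ bounded by this circle, we get the required wedge. \epf

\subsection{Proof of Theorem \ref{th2}}

The above equivalences turn $\hat T\to T_2$ into the quotient map of $\RP^2\times S^1$ onto the second summand. This map is injective on mod 2 cohomology in dimensions $\le2$, so $w_1$ and $w_2$ can be computed on $\hat T$.

The polynomial $p_D$ changes sign when one point of $D$ goes around the circle. So the line bundle $\R p_D$ has the class $w_1=u$. The bundle $C/I_D$ is the quotient of the trivial bundle of trigonometric polynomials of degree $\le3$ by $\R p_D$; its total class is $(1+u)^{-1}=1+u$. The map $e/p_D\mapsto\ell_e$ shows that the line bundle $A/(\R+I_D)$ has the class $\xi+u$. Hence, on $\hat T$,
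$$w(\N_2)=(1+u)(1+\xi+u)^{-1}=1+\xi+\xi^2+\xi u.$$
Finally, on $T_2$ we have $w_3=\mathrm{Sq}^1w_2+w_1w_2=\xi^2u+\xi^2u=0$. \epf

\section{Sufficient conditions for an algebra to be trinitary}\label{real}

In \S\S~\ref{real}--\ref{glob} we fix $d\ge3$ and put
$$c=4d,\qquad n_0=c^{10\log_2c+5}.$$

Let $S=\{x_1,\dots,x_r\}\subset S^1$. Put $t_i=\theta-x_i$, $\m_i=t_i\R[[t_i]]$, and $\m=\bigoplus\m_i$, with componentwise multiplication. A {\em subalgebra} of $\m$ will mean a subspace $V$ that is closed under multiplication and contains a power of $\m$. It defines the algebra $A(V)\subset C$ of functions $f$ that take a single value $f(S)$ on $S$ and are such that the Taylor series of $f-f(S)$ belongs to $V$. If $V$ has codimension $g$, then $A(V)$ has codimension $g+r-1$. Every trinitary algebra with the single block $S$ has this form. For a divisor $E$ disjoint from $S$, put
$$A(V,E)=\{f\in A(V):f-f(S)\in I_E\}.$$

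\subsection{Nets of lines}

Let $P$ be a finite set. A {\em line of direction $j$} in $P^N$ is a subset obtained by fixing all coordinates except the $j$-th. We identify it with $P$, and do the same for the diagonal of $P^N$. For subspaces $W_j$ of the Euclidean space $\R^P$, let $W_1\cdots W_N$ be the span of the pointwise products $v_1\cdots v_N$, $v_j\in W_j$.

\begin{lemma}\label{net}
For $N=2^h$, there are a family of at most $(2|P|)^h$ lines in $P^N$, with union $Q$, and a constant $K$ with the following properties.

1. The set $Q$ contains the diagonal, and any two lines of the family are joined by a chain of intersecting lines of the family.

2. Let $W_1,\dots,W_N\subset\R^P$ be arbitrary subspaces. Suppose that, for every $j$, the restrictions of a function $\Phi:Q\to\R$ to all lines of direction $j$ of the family are within distance $\varepsilon$ of $W_j$. Then its restriction to the diagonal is within distance $K\varepsilon$ of $W_1\cdots W_N$.
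\end{lemma}

\pf For $h=0$, take the only line. To pass from $N$ to $2N$, take the lines $L\times\delta(p)$ and $\delta(p)\times L$, where $L$ belongs to the previous family, $p\in P$, and $\delta(p)=(p,\dots,p)\in P^N$. The copies $Q\times\delta(p')$ and $\delta(p)\times Q$ of the previous net meet at $(\delta(p),\delta(p'))$. This gives property 1.

Consider the matrix $\Psi(p,p')=\Phi(\delta(p),\delta(p'))$. By induction, its columns are within $K\varepsilon$ of $W'=W_1\cdots W_N$, and its rows are within $K\varepsilon$ of $W''=W_{N+1}\cdots W_{2N}$. The orthogonal projections $\pi',\pi''$ to these spaces satisfy
$$1-\pi'\otimes\pi''=(1-\pi')\otimes1+(\pi'\otimes1)(1\otimes(1-\pi'')).$$
So $\Psi$ is within $2|P|^{1/2}K\varepsilon$ of $W'\otimes W''$. Restriction to $p=p'$ gives property 2. \epf

\subsection{Every subalgebra is stably trinitary}

\begin{proposition}\label{stably}
Let $r\le d$, and let $V$ be a subalgebra containing $\m^c$. Suppose that the divisor $E$ has a point $x$ of multiplicity at least $n_0$, and that the codimension of $A(V,E)$ is even. Then $A(V,E)$ is trinitary.
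\end{proposition}

\pf {\bf 1. A family of algebras.} Choose $N=2^h$ with $2cr\le N<4cr$. Consider the elements of $V$ whose components are polynomials of degree $<2c$. They form a space of dimension less than $N$, which contains all $t_i^c,\dots,t_i^{2c-1}$. Let $f_1,\dots,f_N$ be a generic spanning set of this space, so that all components $f_{j,i}$ are non-zero. These elements generate $V$ modulo any power of $\m$.

Put $M=2Nc^2$ and $P=\{1,\dots,r\}\times\{1,\dots,M\}$. Choose generic numbers $\gamma_p>0$, $p\in P$. For $p=(i,n)$ and small $s>0$, put
$$p(s)=x_i+\gamma_ps,\qquad y_j(p,s)=f_{j,i}(\gamma_ps).$$
For each $j$, the numbers $y_j(p,s)$ are $O(s)$. They are pairwise distinct, since their lowest terms in $s$ are distinct.

Take the net $Q\subset P^N$ of Lemma \ref{net}, and a small closed arc $J$ around $x$ disjoint from $S$. Choose distinct interior points $z_L\in J$, one for each line $L$ of the net. We {\em attach} the following points of $S^1$ to an element $q=(q_1,\dots,q_N)\in Q$:
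\begin{itemize}
\item[--] the point $z_L+y_j(q_j,s)$ for each line $L\ni q$ of the net, where $j$ is the direction of $L$;
\item[--] the point $p(s)$, if $q=(p,\dots,p)$.
\end{itemize}
All these points are distinct. Join the points attached to each $q$ by a path of chords. Complete each chord to a triple by its own new interior point of $J$, independent of $s$. These new points and the points $z_L$ are called {\em auxiliary}.

The resulting $k_0$ triples impose independent conditions, so they define an algebra $A_s\in T_{k_0}$. The number $k_0$ is the number of attached points minus $|Q|$. Since $|Q|\ge|P|$, $N<c^2$, and $2|P|<c^5$, we have
\begin{equation}\label{k0}
2k_0\le(2|P|)^{h+1}\le n_0.
\end{equation}

Let $A_0\in T_{k_0}$ be the limit of $A_s$ along a sequence $s\to0$. By property 1 of the net, it has a single block, which consists of $S$ and the auxiliary points. So $A_0=A(V_0)$ with $V_0\subset\m\oplus\m'$, where $\m'$ is the analog of $\m$ for the auxiliary points.
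\smallskip

\noindent{\bf 2. The projection of $V_0$ to $\m$ contains $V$.} Fix $j$. Using fixed cut-off functions, construct a function that is equal to
\begin{itemize}
\item[--] $f_{j,i}$ near $x_i$;
\item[--] $\theta-z_L$ near $z_L$, if $L$ has direction $j$;
\item[--] the constant $y_j(q_j,s)$, $q\in L$, near $z_L$, if $L$ has another direction;
\item[--] the constant $y_j(q_j,s)$ near the third point of any triple constructed for $q$.
\end{itemize}
It takes the value $y_j(q_j,s)$ on all triples constructed for $q$, so it belongs to $A_s$. As $s\to0$, it converges to an element of $A_0$ with the series $f_j$ at $S$. Thus, the projection of $V_0$ is a subalgebra containing all $f_j$, and hence contains $V$.
\smallskip

\noindent{\bf 3. This projection is contained in $V$.} Let $\phi\in A_0$ be the $C^\infty$-limit of functions $\phi_s\in A_s$. Define $\Phi_s(q)$ as the common value of $\phi_s$ at the points attached to $q$. Let $W_j\subset\R^P$ be spanned by the functions $y_j(\cdot,s)^n$, $0\le n<c$. By Taylor's formula at $z_L$, the restriction of $\Phi_s$ to a line $L$ of direction $j$ is within $O(s^c)$ of $W_j$. The constant $K$ of Lemma \ref{net} does not depend on the spaces $W_j$. Hence, there are polynomials $G_s$, of degree $<c$ in each variable, such that
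$$\phi_s(p(s))=G_s(y_1(p,s),\dots,y_N(p,s))+O(s^c)\qquad\text{for all }p\in P.$$

The element $\psi_s=G_s(f_1,\dots,f_N)$ belongs to $\R+V$, and its components are polynomials of degree $<M$. Subtract its $i$-th component from the Taylor polynomial of $\phi_s$ at $x_i$ of degree $M-1$. The difference has degree $<M$, and its values at the $M$ points $\gamma_ps$, $p=(i,n)$, are $O(s^c)$. Inverting the fixed Vandermonde matrix of these $\gamma_p$, we see that its coefficient at $t_i^l$ is $O(s^{c-l})$. So $\psi_s$ tends to the series of $\phi$ modulo $\m^c$. Since $V\supset\m^c$, this series belongs to $\R+V$.
\smallskip

\noindent{\bf 4. Simplification at the auxiliary points.} Apply diffeomorphisms of $S^1$, identical near $S$, that act as $t\mapsto\varepsilon t$ at all auxiliary points, and let $\varepsilon\to0$. An element $(v,v')\in V_0$ tends to $(v,0)$. So a limit of the images of $V_0$ lies between $V\oplus0$ and $V\oplus\m'$, and has the form $V\oplus V'$.

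Thus, the set of all $V'$ with $A(V\oplus V')\in T_{k_0}$ is non-empty. It is compact and invariant under independent orientation-preserving reparameterizations at the auxiliary points. These act on jets as a connected group of real triangular matrices, so the set contains a fixed point. (This is the real version of Borel's theorem. Take a flag of ideals in the Lie algebra, and use successively that $\exp(tX)V'$ converges as $t\to+\infty$ if $X$ has real spectrum.) A fixed subspace $V'$ is spanned by monomials and is preserved by the fields $t^2\partial/\partial t$. Hence it is an ideal.

We have shown that $A(V,E_0)\in T_{k_0}$ for some divisor $E_0$ in $J$. Its degree $n$ is at most $n_0$ by (\ref{k0}). Contracting $J$ to $x$ by diffeomorphisms identical near $S$, we get $A(V,nx)\in T_{k_0}$.
\smallskip

\noindent{\bf 5. Adding points.} If $A(V,E')$ is trinitary, then so is $A(V,E'+z+z')$ for any $z,z'\notin S$. Indeed, for generic $z,z'$ it is the transversal intersection of $A(V,E')$ with the algebra of the triple $x_1+z+z'$, and the general case follows by continuity. Since $E-nx$ is a divisor of even degree, this finishes the proof. \epf

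\subsection{Narrow algebras}

For a subalgebra $V\subset\m$, let $a_i$ be the least order of the $i$-th components of its elements. Let $b_i$ be the least positive integer with $\m_i^{b_i}\subset V$.

\begin{definition} \rm
The subalgebra $V$ is {\em narrow} if $b_i-a_i<2d$ for all $i$.
\end{definition}

\begin{proposition}\label{narrow}
Let $r\le d$ and $k\ge cn_0$. If $V$ is narrow and $A(V)$ has codimension $2k$, then $A(V)\in T_k$.
\end{proposition}

\pf Put $l_i=\max(0,a_i-2d)$, and call the index $i$ {\em heavy} if $l_i>0$. Then $b_i-l_i<c$ for all $i$. For small $s>0$, let $\eta_s$ be the collection of the functions $((t_i-s)/t_i)^{l_i}$, and put $V_s=\eta_sV$. Thus $\m^c\subset V_s\subset\m$.

The space $V_s$ is a subalgebra. Indeed, let $v,v'\in V$, and let $w$ be the product $vv'$ with its heavy components replaced by zeros. For heavy $i$ we have $2a_i\ge b_i$, so $w\in V$ and $w=\eta_sw\in V_s$. The heavy components of $\eta_sv$ and $\eta_sv'$ have order at least $2d$. Hence $(\eta_sv)(\eta_sv')-w\in\m^c\subset V_s$.

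Let $E_s$ consist of the points $x_i+s$ with multiplicities $l_i$. The codimension of $V_s$ is less than that of $V$ by $\sum l_i$, so $A(V_s,E_s)$ has codimension $2k$. Also $2k\le\sum b_i\le\sum(l_i+c)$, so some $l_i$ is at least $2k/d-c\ge n_0$. By Proposition \ref{stably}, $A(V_s,E_s)\in T_k$.

Let $\chi$ be a fixed cut-off function equal to $1$ near $S$. If $f\in A(V)$ and $f(S)=0$, then the function $(1+\chi(\eta_s-1))f$ is smooth, belongs to $A(V_s,E_s)$, and tends to $f$. The codimensions are equal, so $A(V_s,E_s)\to A(V)$. \epf

\section{Algebras with a fixed support}\label{fixed}

\subsection{Thick sets}

\begin{definition} \rm
A semialgebraic set is {\em thick} if it has a finite filtration by relatively closed semialgebraic subsets in which each successive difference is homeomorphic to some $\R^n$, $n\ge d$.
\end{definition}

\begin{lemma}\label{pair}
If $X'\subset X$ are compact semialgebraic sets and $X\setminus X'$ is thick, then the inclusion $X'\to X$ is $(d-1)$-connected.
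\end{lemma}

\pf We may assume that $X\setminus X'$ is a single $\R^n$. A relative disc of dimension $<n$ can be moved off the origin, and then radially off a large ball. It then lies in a regular neighborhood of $X'$. \epf

\begin{lemma}\label{unip}
Let a real unipotent algebraic group $U$ act linearly on a finite-dimensional space. Let $X$ be an invariant semialgebraic subset of a Grassmannian of this space. If all orbits in $X$ have dimension at least $d$, then $X$ is thick.
\end{lemma}

\pf The orbits are locally closed and the stabilizers are connected, so each orbit is homeomorphic to a Euclidean space. By definable choice, there is a semialgebraic map $\pi:X\to X$ whose non-empty fibers are the orbits. Let $X^\circ$ be the largest open subset of $X$ on which $\pi$ is continuous. It is semialgebraic and $U$-invariant, and $\dim(X\setminus X^\circ)<\dim X$. By induction, $X\setminus X^\circ$ is thick. By Hardt's theorem, $\pi|_{X^\circ}$ is trivial over each open simplex of some triangulation of its image. So $X^\circ$ is filtered by products of open simplices and orbits. \epf

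Let $U$ now be the group of substitutions $t_i\mapsto t_i+O(t_i^2)$, $i=1,\dots,r$, acting on a quotient of $\m$ by a high power of $\m$.

\begin{lemma}\label{orbit}
If $V$ is not narrow, then its $U$-orbit has dimension at least $d$.
\end{lemma}

\pf Let $b_i-a_i\ge2d$, and write $a=a_i$, $b=b_i-1$. Let $\Gamma$ be the set of orders of the $i$-th components of elements of $V$. Let $\Gamma'\subset\Gamma$ be the set of orders of elements of $V\cap\m_i$. Then $a\in\Gamma$ and $b\notin\Gamma'$.

If a vector field $(t_i^{j+1}+\dots)\partial/\partial t_i$, $j\ge1$, preserves $V$, then $j+\Gamma\subset\Gamma'$. So the dimension of the orbit is at least the number of $j\ge1$ for which this inclusion fails. It fails for $j=b-n$ with $n\in\Gamma\cap[a,b)$, and for $j=n-a$ with $n\in(a,b]\setminus\Gamma'$. These two sets of integers $n$ cover $[a,b]$, so one of them has at least $d$ elements. \epf

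\subsection{Comparison with a Grassmannian}

Let $F_k(S)\subset T_k$ be the set of algebras with the single block $S$.

\begin{proposition}\label{fiber}
If $|S|=r\le d$ and $k\ge cn_0$, then the classifying map $F_k(S)\to BO$ is $(d-1)$-connected.
\end{proposition}

\pf Put $g=2k+1-r$; then $g\ge6dr$. Let $Y$ be the set of all subalgebras $V\subset\m$ of codimension $g$. The orders of elements of $V\cap\m_i$ form a semigroup with at most $g$ gaps, which contains all integers $\ge2g$. So $V\supset\m^{2g}$, and $Y$ is a compact real algebraic set. It contains $F_k(S)$ as a closed $U$-invariant subset, and the normal bundle extends to it. By Proposition \ref{narrow} and Lemmas \ref{unip} and \ref{orbit}, the set $Y\setminus F_k(S)$ is thick.

Put $\m_{\ge i}=\m_i\oplus\dots\oplus\m_r$. Let $G$ be the set of all subspaces $V\subset\m$ of codimension $g$ such that
$$\m_1^{g+1+2d}\oplus\m_{\ge2}\subset V\subset\m_1^{g+1-2d}\oplus\m_{\ge2}.$$
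All of them are subalgebras, and $G$ is the Grassmannian $G_{2d}(\R^{4d})$. The normal bundle on $G$ is stably its universal quotient bundle, so the map $G\to BO$ is $2d$-connected. It suffices to prove that $Y\setminus G$ is thick. Indeed, then for $n\le d-1$ the map $\pi_n(G)\to\pi_n(Y)$ is onto by Lemma \ref{pair}, and so $\pi_n(Y)\to\pi_n(BO)$ is bijective. The inclusion $F_k(S)\to Y$ is $(d-1)$-connected by the same lemma.

Let $V_i$ be the projection of $V\cap\m_{\ge i}$ to $\m_i$, and let $g_i$ be its codimension in $\m_i$. Then $\sum g_i=g$ and $a_i\le g_i+1\le b_i$. The functions $a_i$, $b_i$, and $g_i+\dots+g_r$ are semicontinuous and $U$-invariant. So we may consider their level sets separately.

Fix all the numbers $g_1,\dots,g_r$, and choose $i$ with $g_i\ge6d$. Put $\alpha=g_i+1-2d$ and $\beta=g_i+1+2d$. The algebras with $a_i<\alpha$ or $b_i>\beta$ are not narrow, so they form a thick set. The remaining closed part $Z$ of our stratum consists of all subalgebras, with the given numbers $g_1,\dots,g_r$, of
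\begin{equation}\label{amb}
\m_1\oplus\dots\oplus\m_{i-1}\oplus\Lambda\oplus\m_{i+1}\oplus\dots\oplus\m_r,\qquad\Lambda=\m_i^\alpha/\m_i^\beta.
\end{equation}
Since $2\alpha\ge\beta$, the space $\Lambda$ annihilates the algebra (\ref{amb}). Its dimension is $4d$, and the image of $V_i$ in it has dimension $2d$. There are three cases.
\smallskip

\noindent{\bf A.} If $g_1=g$, then $i=1$ and $Z=G$.
\smallskip

\noindent{\bf B.} Let $i>1$. Fix also the value of $a_1$, and replace $\m_1$ by $\m_1^{a_1}$ in (\ref{amb}). Let $\lambda(v)$ be the coefficient of $v$ at $t_1^{a_1}$. This functional vanishes on products, so the additive group $\Lambda$ acts by the automorphisms
$$v\mapsto v+\lambda(v)e,\qquad e\in\Lambda.$$
They change neither $V\cap\m_{\ge2}$ nor $V_1$, and so preserve all fixed numbers. Since $\lambda|_V\ne0$, the stabilizer of $V$ is $V\cap\Lambda$. Its dimension is at most $2d$, so the orbits have dimension at least $2d$.
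\smallskip

\noindent{\bf C.} Let $i=1$ and $g_l>0$ for some $l>1$. Fix also the value of $b_l$, which is at least $2$, and replace $\m_l$ by $\m_l/\m_l^{b_l}$ in (\ref{amb}). The element $z=t_l^{b_l-1}$ annihilates the resulting algebra, and $z\notin V$. The additive group $\Lambda^*$ acts by the automorphisms
$$v\mapsto v+\lambda(v_1)z,\qquad\lambda\in\Lambda^*,$$
where $v_1\in\Lambda$ is the first component of $v$. They again change neither $V\cap\m_{\ge2}$ nor $V_1$. The stabilizer of $V$ is the annihilator of the image of $V_1$, so the orbits have dimension $2d$.
\smallskip

In cases B and C the set $Z$ is thick by Lemma \ref{unip}. \epf

\section{Proof of Theorem \ref{th3}}\label{glob}

\subsection{Negligible spaces}

\begin{definition} \rm
A locally compact semialgebraic set $X$ is {\em negligible} if its cohomology groups with compact supports $H^i_c(X,\M)$ vanish for all $i\le d-2$ and all local systems $\M$ of abelian groups.
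\end{definition}

\begin{lemma}\label{negl}
The set $X$ is negligible in each of the following cases:

a$)$ it has a finite filtration by closed subsets with negligible differences, for example, it is thick;

b$)$ it has a continuous map to a locally compact Hausdorff space with negligible fibers;

c$)$ there is a fiber bundle $p:\tilde X\to X$ whose fiber is a non-empty compact manifold and whose total space is negligible.
\end{lemma}

\pf Case a) follows from the exact sequence of a closed subset, and b) from the Leray spectral sequence with compact supports. In case c), suppose that $i\le d-2$ and that $H^j_c(X,\cdot)$ vanishes on all local systems for $j<i$. The spectral sequence then gives $H^i_c(X,p_*p^*\M)\simeq H^i_c(\tilde X,p^*\M)=0$. The system $\M$ embeds in $p_*p^*\M$, and the group $H^{i-1}_c$ of the quotient system vanishes. Hence $H^i_c(X,\M)=0$. \epf

Below, $\Omega\subset S^1$ is the complement of a finite, possibly empty, set.

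\begin{lemma}\label{many}
For any $k$ and $m$, the algebras in $T_k^m$ whose supports lie in $\Omega$ and have more than $d$ points form a thick set.
\end{lemma}

\pf Filter this set by the cardinality $r$ of the support. Cut the circle at the points of $S^1\setminus\Omega$, or at $0$ if $\Omega=S^1$. This divides the space of $r$-point subsets of $\Omega$ into open cells of dimension $\ge r-1\ge d$. Any two configurations of one cell are related by a diffeomorphism that is a rotation near each of their points. So translation of Taylor series identifies the part of our set over a cell with the product of this cell and one fiber. It remains to triangulate the fiber. \epf

\begin{lemma}\label{ran}
If $\Omega\ne S^1$, then the components of $\exp_d\Omega$ are contractible, and $H^i_c(\exp_d\Omega)=0$ for $i<d$ and any constant coefficients.
\end{lemma}

\pf For the first statement, contract each interval of $\Omega$ to a point.

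The subsets with prescribed numbers of points in these intervals are the open cells of a CW-structure on the one-point compactification of $\exp_d\Omega$. For one interval, there is one cell $e_r$ in each dimension $r\ge1$. Collisions of neighboring points give $\partial e_r=\sum_{j=1}^{r-1}(-1)^je_{r-1}$. This equals $-e_{r-1}$ for even $r$ and $0$ for odd $r$, so the complex $K$ spanned by all $e_r$, $r\ge1$, is acyclic. For $n$ intervals, the reduced cellular complex is the part of $(\Z\oplus K)^{\otimes n}$ in dimensions $1,\dots,d$. It is acyclic in dimensions less than $d$. \epf

\subsection{Algebras with one block}

Let $T^1_k(\Omega)$ be the set of one-block algebras with supports in $\Omega$. Let $X_k(\Omega)$ be its closed subset where the support has at most $d$ points.

\begin{proposition}\label{one}
Let $k\ge cn_0$.

1. The classifying map $X_k(S^1)\to BO$ is $(d-1)$-connected.

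2. If $\Omega\ne S^1$, then $T_k^1(\Omega)$ is negligible.
\end{proposition}

\pf Let $\tilde X$ be the bundle of orthonormal frames of $\N_k$ over $X_k(\Omega)$. The frame bundle of a vector bundle of rank $2k$ is the homotopy fiber of its classifying map to $BO(2k)$, and the map $BO(2k)\to BO$ is $2k$-connected. So, by Proposition \ref{fiber}, the support map $\tilde X\to\exp_d\Omega$ is a proper surjection with $(d-2)$-connected semialgebraic fibers. By Smale's theorem, it is $(d-1)$-connected.

If $\Omega=S^1$, then $\exp_d\Omega$ is $(d-2)$-connected by Tuffley's theorem. Hence so is $\tilde X$, which proves statement 1.

If $\Omega\ne S^1$, then the components of $\tilde X$ correspond to those of $\exp_d\Omega$. They are simply connected by Lemma \ref{ran}, since $d\ge3$. So any local system is constant on each of them. By the Leray spectral sequence, the groups $H^i_c$, $i\le d-2$, of such a component equal those of the corresponding component of $\exp_d\Omega$. These vanish by Lemma \ref{ran}. Thus $\tilde X$ is negligible, and so is $X_k(\Omega)$ by Lemma \ref{negl} c). The rest of $T_k^1(\Omega)$ is thick by Lemma \ref{many}. \epf

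\subsection{End of the proof}

Let $k\ge c^{12\log_2c}$. Since $c\ge12$, this implies $k\ge c^2n_0$. Put $X=X_k(S^1)$. We claim that $T_k\setminus X$ is negligible.

By Lemma \ref{many}, the set $T_k^1\setminus X$ and the sets $T_k^m$ with $m>d$ are thick. Let $2\le m\le d$. Consider the part of the covering of $T_k^m$ from Lemma \ref{blocks} with given $k_1,\dots,k_m$. Some $k_j$ is at least $k/d\ge cn_0$. Forget the algebra $A_j$. The fibers of this map are the spaces $T^1_{k_j}(\Omega)$, where $\Omega\ne S^1$ is the complement of the supports of the other algebras. They are negligible by Proposition \ref{one}. The claim now follows from Lemma \ref{negl}. Thus,
\begin{equation}\label{van}
H^i(T_k,X;\M)=0\quad\text{for all }i\le d-2\text{ and all local systems }\M\text{ on }T_k.
\end{equation}

Since $X$ is connected, the case $i=0$ shows that $T_k$ is connected. By the case $i=1$, every section of $\M$ over $X$ extends to $T_k$. Apply this to the free abelian group on the cosets of the image of $\pi_1(X)$ in $\pi_1(T_k)$. We see that $\pi_1(X)\to\pi_1(T_k)$ is onto. It is also injective, because $\pi_1(X)\to\pi_1(BO)$ is.

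Let $\pi_i(T_k,X)$, $i\ge2$, be the first non-zero relative homotopy group, if there is one. By the Hurewicz theorem for the universal coverings,
$$H^i(T_k,X;\M)\simeq\operatorname{Hom}_{\pi_1}(\pi_i(T_k,X),\M).$$
Taking $\M=\pi_i(T_k,X)$ and using (\ref{van}), we get $i\ge d-1$. So $\pi_i(X)\to\pi_i(T_k)$ is onto for $i\le d-2$. The composition $X\to T_k\to BO$ is $(d-1)$-connected by Proposition \ref{one}. Hence so is the map $T_k\to BO$.

For $\overline{CD}_k(S^1)$, replace triples by pairs and the codimension $2k$ by $k$ in \S~2 and \S\S~\ref{real}--\ref{glob}. In Proposition \ref{stably}, omit the third points of the triples and add one point at a time in step 5; the parity condition disappears. The required inequalities become $k/d-c\ge n_0$ and $k+1-r\ge6dr$, and they still hold for $k\ge cn_0$. Nothing else changes. \epf

\section{Products of projective spaces in $\overline{TD}_k(S^1)$}\label{series}

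Let $n>0$ be even, and let $a_0,\dots,a_n$ be distinct points of $S^1$. For a line $\lambda=(\lambda_0:\dots:\lambda_n)\in\RP^n$, consider the algebra of codimension $2n$ defined by
$$f(a_0)=\dots=f(a_n),\qquad(f'(a_0),\dots,f'(a_n))\in\lambda.$$
If all $\lambda_j$ are non-zero, it is the limit as $s\to0$ of the algebras of functions constant on each of the two sets $\{a_j\}$ and $\{a_j+s/\lambda_j\}$. Each of these sets is a chain of $n/2$ triples. So, by \S~\ref{lim}, we obtain an embedding $\RP^n\to T_n$. The normal bundle on it is stably inverse to the tautological line bundle. In particular, for any $j\ge1$ there is such an embedding of $\RP^j$ in some $T_n$ with $n\le2j$.
\medskip

\noindent{\it Proof of Theorem \ref{th5}.} Let $i=i_1+\dots+i_l\le k/2$. Intersect the above families, taken with disjoint supports, and add fixed triples if necessary. We get a map
$$\RP^{i_1}\times\dots\times\RP^{i_l}\to T_k$$
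under which $\N_k$ is stably inverse to the sum of the tautological line bundles. The ring $H_*(BO,\Z_2)$ is the polynomial ring in the classes of the spaces $\RP^j$, $j\ge1$, with their tautological bundles. Passing to the inverse bundle is a homotopy equivalence of $BO$. So the images of our products span $H_i(BO,\Z_2)$, and the dual map of cohomology groups is injective. \epf

\end{document}
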